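\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\gamma}
\newcommand{\G}{{\mathit{\Gamma}}}
\newcommand{\W}{{\mathit{\Omega}}}
\newcommand{\Th}{{\mathit{\Theta}}}
\newcommand{\La}{{\mathit{\Lambda}}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ps}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\Sg}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\tr}{\,{}^t\!}
\newcommand{\pf}{\noindent{\itshape Proof.} }
\newcommand{\qed}{\hfill$\Box$\bigbreak}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}[section]

\title{Theta constants associated with the unimodular Eisenstein lattices
of arbitrary signature}
\author{Claude}
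\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto inverted the period map of the cyclic triple coverings of $\Ps^1$
with six branch points by the cubes of fifteen theta constants on the
$3$-dimensional ball. We study the corresponding theta constants for the
unimodular Hermitian lattice over $\Z[\w]$ of any signature $(p,q)$.
They embed the modular variety of level $3$, and their cubes give an
equivariant finite birational map on the Satake compactification of level
$1-\w$. This second map is not injective if $p+q\ge6$.
\end{abstract}

\section{Introduction}
Let $\w=(-1+\sqrt{-3})/2$ and $H={\rm diag}(I_p,-I_q)$, where $p,q\ge1$ and
$g=p+q$. The group
$$\G=\{\g\in GL_g(\Z[\w])\mid \tr\bar\g H\g=H\}$$
acts on the domain $\D$ of negative definite $q$-planes in $\C^g$, which is
the ball $\B^p$ if $q=1$. This domain parametrizes principally polarized
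abelian varieties with multiplication by $\Z[\w]$, and so lies in the Siegel
space $\Sg^g$. We write $\G(1-\w)$ and $\G(3)$ for the principal congruence
subgroups. The quotient $\G/\G(1-\w)$ is the orthogonal group of $F=\F_3^g$
with the form $(a,b)=\tr aHb$. To each $a\in F$ belongs a theta constant $t_a$
on $\D$, with characteristics in $\{\frac16,\frac36,\frac56\}$.

For $(p,q)=(3,1)$, the curves $w^3=\prod_{i=1}^6(z-\lambda_i)$ define a period
map $\psi$ on the configuration space $\La$ of six points.
Matsumoto \cite{Mat} proved that the map $\Th=[\dots,t_a^3,\dots]$ fits into an
$S_6$-equivariant commutative diagram
\begin{equation}\label{diagram}
\begin{array}{ccc}
\La&\stackrel{\psi}{\longrightarrow}&\D/\G(1-\w)\\[2mm]
{\scriptstyle\iota}\downarrow\ \ &\swarrow{\scriptstyle\Th}&\\[2mm]
Y,&&
\end{array}
\end{equation}
where $\iota$ is the classical embedding of $\La$ in the Segre cubic $Y$.
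Matsumoto and Terasoma \cite{MT1} obtained the analogue for $(4,1)$ and cubic
surfaces. Both proofs use an explicit family of curves which fills an open
subset of the ball. For general $(p,q)$ no such family is at hand.

We work with the abelian varieties themselves, and prove the following for
every signature (Theorems \ref{main} and \ref{sharp}).
\begin{enumerate}
\item The map $\tilde\Th=[\dots,t_a,\dots]$ embeds $\D/\G(3)$, and extends to an
injective morphism on the Satake compactification. Its image is an irreducible
component of the scheme defined by the cubic relations
\begin{equation}\label{cubic}
t_at_{a+u}t_{a-u}=\frac{(-1)^q}{(\sqrt{-3})^{g}}
\sum_{b\in F}\w^{(a,b)}t_bt_{b+u}t_{b-u}\qquad(a,u\in F).
\end{equation}
\item The map $\Th$ extends to an $O(F)$-equivariant morphism on the Satake
compactification of $\D/\G(1-\w)$, and this morphism is the normalization of
its image $Y$.
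\item The diagram (\ref{diagram}) holds for triple coverings with $3m$ branch
points, for all $m\ge2$. Here $(p,q)=(2m-1,m-1)$, and $m=2$ is Matsumoto's
theorem.
\item The map $\Th$ is not injective if $p+q\ge6$. Together with the known
cases, this shows that $\Th$ is injective on $\B^n/\G(1-\w)$ exactly when
$n\le4$.
\end{enumerate}
We do not decide whether $\Th$ is injective for the remaining signatures
$(2,2)$, $(3,2)$ and $(2,3)$. For $g\ge4$ the relations (\ref{cubic}) have
solutions outside the image of $\tilde\Th$, and we do not find a complete
system of equations.

Statement 1 is modelled on the theorems of Igusa \cite{Igu} and Mumford
\cite{Mum} for Siegel modular varieties. For $(3,1)$, the whole ring of modular
forms of level $3$ was determined by Freitag and Salvati Manni \cite{FS}.
The case $(2,1)$ goes back to Picard and Shiga \cite{Shi}. For $(4,1)$, Allcock
and Freitag \cite{AF} embedded the Satake compactification of level $1-\w$ by
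Borcherds' methods. Other projective models in small dimension, by second order
theta constants or for other lattices, are studied in \cite{Gee}, \cite{GK} and
\cite{Nkn}. Statement 3 is a short consequence of the Thomae formula of
Bershadsky, Radul and Nakayashiki \cite{Nak}; the new results are 1, 2 and 4.

\section{Period domain $\D$}
Put $\E=\Z[\w]$ and $\delta=\w-\w^2=\sqrt{-3}$, a generator of the ideal
$(1-\w)$. A {\itshape lattice} is a free $\E$-module $L$ of finite rank $g$ with a
unimodular Hermitian form $h$, linear in the first variable. We allow definite
lattices and $L=0$, because they occur at the boundary. Put $V=L\otimes_\Z\R$ and
$$E(u,v)=\frac{h(u,v)-h(v,u)}{\delta},\qquad \chi(l)=(-1)^{h(l,l)}.$$
Then $E$ is a unimodular alternating form on $L$, and
$\chi(l+l')=(-1)^{E(l,l')}\chi(l)\chi(l')$.
The form $h$ induces a nondegenerate symmetric form $(a,b)$ on
$F=L/\delta L\simeq\F_3^g$, and $E(\delta a,b)\equiv-(a,b)\bmod3$.

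Let $\D(L)$ be the set of maximal negative definite subspaces $x\subset V$.
For such an $x$, keep the complex structure of $x^\perp$ and conjugate that of
$x$. For the new structure,
$$G(u,v)=\frac2{\sqrt3}\bigl(h(u_+,v_+)-h(v_-,u_-)\bigr)\qquad
(u_+,v_+\in x^\perp,\ u_-,v_-\in x)$$
is a positive definite Hermitian form with imaginary part $E$. Thus
$J=J_x=V/L$ is a principally polarized abelian variety. Elements of $\E$ will
always act through the original structure, as endomorphisms of $J$. The
eigenspaces of $\w$ on the tangent space of $J$ are $x^\perp$ and $x$, with
eigenvalues $\w$ and $\bar\w$.

Take a symplectic basis $A_1,\dots,A_g,B_1,\dots,B_g$ of $L$, with
$(E(A_j,B_k))=I_g$. The period matrix $\W=\jmath(x)$, defined by
$A_j=\sum_k\W_{jk}B_k$ in the new structure, gives a holomorphic embedding
$\jmath:\D(L)\to\Sg^g$.

The {\itshape standard lattice} is $\E^g$ with $h(u,v)=\tr\bar vHu$, where
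$H={\rm diag}(\e_1,\dots,\e_g)$ is as in the introduction. Its basis is
$e_1,\dots,e_g$, and we identify $F$ with $\Z^g/3\Z^g$. The points of its domain
$\D$ are the column spaces of the matrices $\binom Z{I_q}$ with operator norm
$\|Z\|<1$. Let $x_0$ be the point $Z=0$.

\begin{fact}\label{lattice}
Every indefinite lattice is isometric to a standard one
{\rm\cite[Theorem 7.1]{All}}. The group $\G(3)$ is torsion free,
$\G(1-\w)/\G(3)$ is a $3$-group, and, by strong approximation,
$\G/\G(1-\w)=O(F)$.
\end{fact}

The next statements are in \cite[Chapters 4 and 7]{BL}.

\begin{fact}\label{ppav}
Let $D$ be a theta divisor of a principally polarized abelian variety $J$.
\begin{enumerate}
\item[\rm(i)] The divisor $3D$ is very ample, and its theta group acts
irreducibly on $H^0(3D)$.
\item[\rm(ii)] The divisor $D$ is reduced, and its conormal vectors span the
cotangent space of $J$.
\item[\rm(iii)] There is a unique decomposition $J=\prod J_k$ into principally
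polarized factors such that the irreducible components $D_k$ of $D$ are the
pull-backs of theta divisors of the $J_k$.
\item[\rm(iv)] For $P,P'\in{\rm Pic}^0(J)$ with $P-P'$ in a certain dense open
set, the map $H^0(2D+P)\otimes H^0(2D+P')\to H^0(4D+P+P')$ is surjective.
\end{enumerate}
\end{fact}

For $J=J_x$, the automorphism $\w$ cannot permute three factors cyclically, as
$1+\w+\w^2=0$. So it preserves every factor, and (iii) comes from an orthogonal
decomposition of $L$. In particular, a factor of dimension one is $\C r/\E r$
with $h(r,r)=\pm1$, and $r$ lies in $x^\perp$ or in $x$ according to the sign.
We call $r$ a {\itshape root} of $x$.

\section{Riemann theta constants}
For $w\in V$, define an operator on holomorphic functions on $V$ by
$$U_wf(v)=\exp\bigl[-\pi G(v,w)-\tfrac\pi2G(w,w)\bigr]f(v+w).$$
We have $U_wU_{w'}=\exp[-\pi\sqrt{-1}E(w,w')]U_{w+w'}$. Up to a scalar, there is
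a unique $\phi\ne0$ with $U_l\phi=\chi(l)\phi$ for all $l\in L$. Its divisor $D$
is a theta divisor of $J$, invariant under $-1$ and $\w$. For $a\in L$, put
$$\phi_a=U_{2a/\delta}\,\phi,\qquad X_a(z)=\phi_a(\delta z),\qquad
t_a=t_a(x)=\phi_a(0).$$
The composition rule gives, for $a,b,l\in L$,
\begin{equation}\label{rules}
\phi_{a+\delta l}=\w^{-(a,l)}\phi_a,\quad
U_l\phi_a=\chi(l)\w^{-(a,l)}\phi_a,\quad
U_{2b/\delta}\,\phi_a=\w^{E(b,a)}\phi_{a+b}.
\end{equation}
So $t_a$ depends only on $a\bmod3L$, and $t_a^3$ only on the class of $a$ in
$F$. The {\itshape support} of $t$ is the set of $a\in F$ with $t_a\ne0$.

Let us compare with the usual notation. Define
$\alpha_0,\beta_0\in\{0,\frac12\}^g$ by $\chi(B_j)=(-1)^{2\alpha_{0j}}$ and
$\chi(A_j)=(-1)^{2\beta_{0j}}$. We can normalize $\phi$ so that, for
$w=\sum_j(\alpha_jA_j+\beta_jB_j)$ and the complex coordinates $z$ given by the
$B_j$,
\begin{equation}\label{classical}
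U_w\phi(z)=\exp\bigl[\tfrac\pi2z({\rm Im}\,\W)^{-1}\tr z
-\pi\sqrt{-1}\,\alpha\tr(\beta+2\beta_0)\bigr]\,
\vartheta_{\alpha_0+\alpha,\,\beta_0+\beta}(z,\W).
\end{equation}
Then the $t_a$ are holomorphic in $x$. For the standard lattice, take $B_j=e_j$
and $A_j=\e_j\w e_j$. For $a\in\Z^g$, we find that $t_a$ is a root of unity
times $\vartheta_{\alpha,-\alpha H}(\W)$ with $\alpha_j=\frac12-\frac13\e_ja_j$.
When $(p,q)=(3,1)$, these are the $81$ theta constants of \cite{Mat}.

Let $\g$ be an isometry of $L$. By the uniqueness of $\phi$,
\begin{equation}\label{equiv}
t_{\g a}(\g x)=c(\g,x)\,t_a(x),
\end{equation}
with $c(\g,x)\ne0$ independent of $a$. Hence $\G(3)$ preserves the point
$[\dots,t_a,\dots]$, and each element of $\G(1-\w)$ multiplies its coordinates
by fixed cube roots of unity. Since $\w a=a-\delta\w^2a$, the first rule in
(\ref{rules}) also gives
\begin{equation}\label{omega}
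\phi_a(\w v)=c\,\w^{-(a,a)}\phi_a(v),\qquad\mbox{where }\phi(\w v)=c\,\phi(v).
\end{equation}

\begin{proposition}\label{basis}
The $X_a$, for $a$ in a set of representatives of $F$, form a basis of
$H^0(3D)$. In the embedding of $J$ by this basis, the origin is $[t_a]$, the
automorphism $\w$ is $[X_a]\mapsto[\w^{-(a,a)}X_a]$, and the translation by
$-2b/3$ $(b\in L)$ is
$$T_b:[X_a]\mapsto[\w^{E(b,a)}X_{a+b}].$$
The support of $t$ spans $F$.
\end{proposition}
\pf By the second rule in (\ref{rules}), the $X_a$ are theta functions for
$(3G,\chi^3)$, and the $\phi_a$ are eigenvectors of the $U_l$ with $3^g$
distinct characters. This proves the first assertion. The two formulas follow
from (\ref{omega}) and (\ref{rules}). In particular, the translation
$T_{\delta l}$ by $2l/\delta$ is $[X_a]\mapsto[\w^{(a,l)}X_a]$. If the support
were orthogonal to some nonzero $l\in F$, this nontrivial translation would fix
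the origin. \qed

The next identity is an analogue of Riemann's theta formula.

\begin{proposition}\label{riemann}
Put $w_j=\delta^{-1}(v_0+\w^jv_1+\w^{2j}v_2)$ for $j=0,1,2$. There is a constant
$\kappa\ne0$ such that, for all $a,u\in L$,
$$\phi_a(w_0)\phi_{a+u}(w_1)\phi_{a-u}(w_2)=
\kappa\sum_{b\in F}\w^{(a,b)}\phi_b(v_0)\phi_{b+u}(v_1)\phi_{b-u}(v_2).$$
\end{proposition}
\pf The map $S:(v_j)\mapsto(w_j)$ is a holomorphic isometry of $V^3$. It
preserves $M=\{(l_0,l_1,l_2)\in L^3\mid l_0+l_1+l_2\in\delta L\}$, which has
index $3^g$ in $L^3$. The space of $f$ with $U_lf=\chi(l)f$ for all $l\in M$ has
dimension $3^g$. By (\ref{rules}), it has the basis
$\Phi_b=\phi_b(v_0)\phi_b(v_1)\phi_b(v_2)$, $b\in F$, and it contains
$\Phi_0\circ S$.

The operator $U_{2(c,c,c)/\delta}$, $c\in L$, sends $\Phi_b$ to $\Phi_{b+c}$. It
fixes $\Phi_0\circ S$, because $S(2(c,c,c)/\delta)=(-2c,0,0)$. Hence
$\Phi_0\circ S=\kappa\sum_b\Phi_b$. Now apply $U_v$ with
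$v=(2a,2u/\delta,-2u/\delta)$, for which $Sv=2(a,a+u,a-u)/\delta$, and use
(\ref{rules}). \qed

Taking $u=0$ and $(v_j)=(\delta z,0,0)$, we obtain
\begin{equation}\label{cube}
\phi_a(z)^3=\kappa\sum_{b\in F}\w^{(a,b)}t_b^2X_b(z).
\end{equation}
Consequently, if $t_b=0$ for all $b$ with $(b,r)=0$, then
\begin{equation}\label{fermat}
X_a^3+X_{a+r}^3+X_{a-r}^3=0\qquad(a\in L).
\end{equation}

For a lattice of rank one, $\phi$ is odd and $D$ is the origin. So $t_0=0$ and
$t_{-1}=-t_1\ne0$. For an orthogonal sum, the $\phi_a$ are the products of those
of the summands. Therefore, if $r$ is a root of $x$, then $t_b(x)=0$ whenever
$(b,r)=0$, and (\ref{fermat}) holds.

\begin{proposition}\label{relations}
For the standard lattice, the relations {\rm(\ref{cubic})} hold. Moreover
$t_{-a}=(-1)^gt_a$, and $t_a=0$ unless $(a,a)\equiv p-q\bmod3$.
\end{proposition}
\pf Put $v_j=0$ in Proposition \ref{riemann}. The case $u=0$ shows that
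$1/\kappa$ is an eigenvalue of the matrix $(\w^{(a,b)})$ and is continuous in
$x$. So it is constant on $\D$. The constant $c$ in (\ref{omega}) and the parity
of $\phi$ are constant too. At $x_0$ all three are products of the constants of
the lattices $\E e_i$. For $\E e_i$, the function $\phi$ is odd, $c=\w^{\e_i}$,
and $1=\kappa(\w^{\e_i}-\w^{-\e_i})$, so that $\kappa=\e_i/\delta$. The last
assertion is (\ref{omega}) at $v=0$. \qed

\section{Equations of $J$}
In this section we recover $J$, embedded as in Proposition \ref{basis}, from its
origin $t$. Note that the group $J[3]$ of $3$-torsion points is the orbit of $t$
under the $T_b$.

\begin{proposition}\label{quadrics}
Every quadric containing $J[3]$ contains $J$.
\end{proposition}
\pf The space of such quadrics is stable under the $T_b$, so it is spanned by
common eigenvectors of the $T_{\delta l}$. After applying some $T_b$, such an
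eigenvector has the form $\sum_uc_uX_uX_{-u}$. Its value on $J$ is
$s(\delta z)$, where $s=\sum_uc_u\phi_u\phi_{-u}\in H^0(2D)$. Thus $s$ vanishes
on $\delta J[3]=J[\delta]$.

Suppose $s\ne0$, and choose $w$ with $X_b(w)\ne0$ for all $b$. By the theorem of
the square, the divisor of $s(z-w)\phi(z+2w)$ is a hyperplane section
$\sum_bc'_bX_b=0$. It contains $w+J[\delta]$, so
$\sum_bc'_b\w^{(b,l)}X_b(w)=0$ for all $l\in F$. Then all $c'_b$ vanish, which
is absurd. \qed

We use Lefschetz's sections
$$s_{v,w}(z)=\phi(z+v)\phi(z+w)\phi(z-v-w)\in H^0(3D).$$
They span $H^0(3D)$, because their span is stable under the theta group. Call a
pair of components $(D_k,D_l)$ of $D$ {\itshape exceptional} if $k=l$ and
$\dim J_k=1$. For all other pairs,
\begin{equation}\label{sum}
D_k+D_l=D_k-D_l=J.
\end{equation}
This is clear if $k\ne l$. If $k=l$, it holds because two ample divisors on
$J_k$ always meet.

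\begin{proposition}\label{smooth}
Let $\mathcal Z$ be the scheme defined by the quadrics and the diagonal cubics
$\sum c_aX_a^3$ which vanish on $J$. Then $\mathcal Z$ coincides with $J$ near
the origin.
\end{proposition}
\pf A tangent vector at $t$ to the affine cone over $\mathcal Z$ is a linear form
$\xi$ on $H^0(3D)$. It suffices to show that these $\xi$ form a space of
dimension at most $g+1$. Differentiating a quadric gives the following rule.
\begin{quote}
$(*)$ Suppose $ss'=\sum_if_if'_i$ with all factors in $H^0(3D)$, where
$s'(0)\ne0$ and all the other factors vanish at $0$. Then $\xi(s)=0$.
\end{quote}
We claim that $\xi(s_{v,w})=0$ for all $(v,w)\in D\times D$.

First let $(v,w)$ be a general point of $D_k\times D_l$, for a pair which is not
exceptional. Take any $s'$ with $s'(0)\ne0$. By (\ref{sum}) and Fact
\ref{ppav}(iv), we can write $\phi(z-v-w)s'=\sum_ig_ig'_i$, where
$\phi(z+v)g_i$ and $\phi(z+w)g'_i$ lie in $H^0(3D)$. These sections vanish at
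$0$, so $(*)$ gives $\xi(s_{v,w})=0$. By continuity this holds on all of
$D_k\times D_l$.

For an exceptional pair with root $r$, write $L=\E r\perp L'$ and
$\phi=\sigma\otimes\phi'$. Then $s_{v,w}=\sigma^3\otimes f$ for some
$f\in H^0(3D')$. Choose $a\in L'$ with $X'_a(0)\ne0$. By linearity we may assume
that $f(0)=0$ or $f=X'_a$. If $f(0)=0$, apply $(*)$ to
$$(\sigma^3\otimes f)(s\otimes X'_a)=(\sigma^3\otimes X'_a)(s\otimes f),$$
where $s$ is a third order theta function on $\C r/\E r$ with $s(0)\ne0$.
If $f=X'_a$, differentiate the cubic (\ref{fermat}). We see that $\xi$ kills
$\sum_{j=-1}^1t_{a+jr}^2X_{a+jr}$. By (\ref{cube}) for $\E r$, this section is a
nonzero multiple of $\sigma^3\otimes X'_a$. The claim is proved.

Let $N_1,N_2,N_3$ be the pull-backs of $D$ to $J\times J$ by the two projections
and by the addition, and put $N=N_1+N_2+N_3$. The function
$(v,w)\mapsto\xi(s_{v,w})$ is a section of $\cO(N)$, and it determines $\xi$. It
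vanishes on the reduced complete intersection $N_1\cap N_2=D\times D$. For the
ideal sheaf $\mathcal I$ of $D\times D$, we have the Koszul sequence
$$0\to\cO(N_3)\to\cO(N_1+N_3)\oplus\cO(N_2+N_3)\to\mathcal I(N)\to0.$$
The two middle bundles are principal polarizations. By the K\"unneth formula,
$h^0(N_3)=1$ and $h^1(N_3)=g$. Hence $h^0(\mathcal I(N))\le2-1+g$. \qed

\begin{proposition}\label{torelli}
Let $x\in\D(L)$ and $x'\in\D(L')$. Let $\bar\g:L/3L\to L'/3L'$ be an isometry
such that $t_{\bar\g a}(x')=c\,t_a(x)$ for all $a$, with a constant $c$. Then
$\bar\g$ lifts to an isometry $\g:L\to L'$ with $\g x=x'$.
\end{proposition}
\pf Use $\bar\g$ to place $J_x$ and $J_{x'}$ in one projective space. They have
the same origin and the same $3$-torsion points. By Proposition \ref{quadrics},
they lie on the same quadrics. By (\ref{cube}), the cubic $\sum c_aX_a^3$
vanishes on $J_x$ if and only if $t_b\sum_ac_a\w^{(a,b)}=0$ for all $b$. So they
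lie on the same diagonal cubics. By Proposition \ref{smooth}, they coincide.

The resulting isomorphism $\g:J_x\to J_{x'}$ preserves the origin and the
polarization. By Proposition \ref{basis}, it commutes with $\w$ and induces
$\bar\g$ on $3$-torsion points. Thus it gives an $\E$-linear map $L\to L'$
preserving $E$, and hence $h$. It maps the eigenspace $x$ onto $x'$. \qed

\begin{proposition}\label{immersion}
The map $x\mapsto[t_a(x)]$ is an immersion on $\D$.
\end{proposition}
\pf To a tangent vector $\dot\W$ of $\Sg^g$, attach the operator
$$\partial=\frac1{4\pi\sqrt{-1}}\sum_{j,k}\dot\W_{jk}
\frac{\partial^2}{\partial z_j\partial z_k}.$$
This is the usual identification of the tangent space with ${\rm Sym}^2T_0J$.
Suppose that $\dot\W$ is tangent to $\jmath(\D)$. As $\w$ fixes $\jmath(\D)$
pointwise, $\partial$ is invariant under $\w$, so it lies in
$x^\perp\otimes x$. Hence $\partial X_a(0)=3\,\partial\phi_a(0)$. By
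(\ref{classical}) and the heat equation, the derivative of $(t_a)$ along
$\dot\W$ is $(\partial\phi_a(0))$ modulo $\C(t_a)$.

Assume that the derivative of $[t_a]$ vanishes. Then $\partial s(0)=0$ for every
$s\in H^0(3D)$ with $s(0)=0$. Regard $\partial$ as a symmetric bilinear form on
the cotangent space, and take $s=s_{v,w}$ with $v,w\in D$. We get
$$\partial(d\phi(v),d\phi(w))\,\phi(-v-w)=0.$$
By (\ref{sum}), the first factor vanishes on $D_k\times D_l$ if the pair is not
exceptional. For an exceptional pair, $d\phi(v)$ and $d\phi(w)$ lie in the same
eigenspace of $\w$, so the first factor vanishes again. Fact \ref{ppav}(ii)
gives $\partial=0$. \qed

\section{Satake compactification}
From now on $L$ is the standard lattice. For a primitive isotropic submodule
$I\subset L$, the quotient $L_I=I^\perp/I$ is a lattice. Take a basis $(i_j)$ of
$I$ and vectors $f_j\in L$ dual to it, and let $(n_{jk})$ be the Gram matrix of
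the $f_j$. As $1+\w+\bar\w=0$, the vectors
\begin{equation}\label{correct}
f_j+\w\sum_kn_{jk}i_k
\end{equation}
span an isotropic submodule $I^*$. Thus $L\simeq(I\oplus I^*)\perp L_I$. Let
$\hat\D$ be the disjoint union of the $\D(L_I)$ for all $I$, including $I=0$.
The following is found in \cite{BB}, \cite{Sat} and \cite[Chapter V]{Igu}.

\begin{fact}\label{satake}
For $\G'\subset\G$ of finite index, $\hat\D/\G'$ is a normal projective variety.
If $\G'$ lies in a congruence subgroup of $Sp(2g,\Z)$, then $\jmath$ induces a
morphism from $\hat\D/\G'$ to the Satake compactification for that subgroup. On
$\D(L_I)$ it is the map $\jmath$ of $L_I$, into the boundary component attached
to $I$. In sufficiently divisible level, the theta constants with
characteristics in $\frac16\Z^{2g}$ are sections of a line bundle on the latter
compactification, with boundary values given by Siegel's operator.
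\end{fact}

Let $x\in\D(L_I)$. For $a\in I^\perp$, let $t_a(x)$ be the theta constant of
$L_I$ attached to $a\bmod I$. Extend this definition to $I^\perp+\delta L$ by
$t_{a+\delta l}=\w^{-(a,l)}t_a$, and put $t_a(x)=0$ for all other $a\in L$.

\begin{proposition}\label{boundary}
The map $\tilde\Th:\hat\D/\G(3)\to\Ps^{3^g-1}$, $x\mapsto[t_a(x)]_{a\in F}$, is
an injective morphism. A point $x$ lies in $\D$ if and only if the support of
$t(x)$ spans $F$.
\end{proposition}
\pf A change of the symplectic basis only rescales $\phi$. Given $I$ of rank
$d$, we may therefore assume that $B_1,\dots,B_{2d}$ span $I$, that
$A_1,\dots,A_{2d}$ span $I^*$, and that the other basis vectors span $L_I$. As
$\chi=1$ on $I$, we have $\alpha_{0j}=0$ for $j\le2d$. In (\ref{classical}) with
$w=2a/\delta$, we have $\alpha_j=E(2a/\delta,B_j)$.

Siegel's operator kills $t_a$ unless $\alpha_1,\dots,\alpha_{2d}$ are integers,
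that is, unless $a\in I^\perp+\delta L$. For $a\in I^\perp$ these numbers are
zero, and the operator gives the theta constant of $L_I$. So the boundary values
are those defined above. They do not all vanish, by Proposition \ref{basis}.
Fact \ref{satake} now gives a morphism in sufficiently divisible level, and it
descends to $\hat\D/\G(3)$ by (\ref{equiv}). The assertion on the support follows
from Proposition \ref{basis}.

For $x\in\D(L_I)$, we claim that $T_b$ fixes $\tilde\Th(x)$ if and only if
$b\in I+3L$. The condition is sufficient by the definition of $t(x)$. Conversely,
if $T_b$ fixes this point, then the linear maps $T_b$ and $T_i$ $(i\in I)$ have a
common eigenvector. Their commutator is the scalar $\w^{\pm E(b,i)}$, so
$b\in I^\perp+3L$. Then $T_b$ induces a translation of the abelian variety of
$L_I$ which fixes the origin. Hence $b\in I+3L$.

Now suppose that $x\in\D(L_I)$ and $x'\in\D(L_{I'})$ have the same image. By the
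claim, $I+3L=I'+3L$. So $L_I/3L_I=L_{I'}/3L_{I'}$, and Proposition \ref{torelli}
lifts this identification to an isometry $L_I\to L_{I'}$ sending $x$ to $x'$.
Using the decompositions of $L$, extend it to $\g\in\G$ with $\g I=I'$. Modulo
$3$, $\g$ preserves $I$ and acts trivially on $L_I$.

It remains to find $\g'\in\G$ which is congruent to $\g$ modulo $3$, preserves
$I$ and acts trivially on $L_I$; then $\g\g'^{-1}\in\G(3)$ sends $x$ to $x'$. The
map $GL_d(\E)\to GL_d(\E/3\E)$ is surjective, since $\E/3\E$ is local and its six
units lift to units. So we may assume that $\g$ is trivial on $I$ modulo $3$. An
isometry which is trivial on $I$ and on $L_I$ is the same thing as a choice of
vectors congruent modulo $I^\perp$ to the basis of $I^*$ and spanning an
isotropic submodule. This holds over $\E$ and over $\E/3\E$. Lift the vectors of
$\g\bmod3$ arbitrarily, subject to the congruence modulo $I^\perp$. Their Gram
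matrix is divisible by $3$, so the correction (\ref{correct}) does not change
them modulo $3$. This gives $\g'$. \qed

Let $\tilde Y$ be the image of $\tilde\Th$. Since $\tilde\Th$ is proper and
injective, Proposition \ref{immersion} shows that it maps the manifold $\D/\G(3)$
isomorphically onto an open subset of $\tilde Y$.

\section{Cubes of the theta constants}
We begin with the point $x_0$. Identify $\C^F$ with $(\C^3)^{\otimes g}$, list
the values of a function on $\F_3$ in the order $0,1,-1$, and put
$$f_0=(0,1,-1),\qquad f_1=(1,0,0),\qquad f_2=(0,1,1).$$
For $n\in\{0,1,2\}^g$, put $f_n=f_{n_1}\otimes\dots\otimes f_{n_g}$. We may
normalize $t(x_0)=f_0^{\otimes g}$; its support is $\{\pm1\}^g$. For
$i\le p<j$, let $\tau_{ij}$ be the vector $f_n$ with $n_i=n_j=1$ and all other
entries $0$.

\begin{proposition}\label{tangent}
The tangent space at $t(x_0)$ to the affine scheme defined by {\rm(\ref{cubic})}
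is spanned by $t(x_0)$ and the $\tau_{ij}$. It equals the tangent space to the
cone over $\tilde Y$, and $\tau_{ij}$ corresponds to the direction
$\partial/\partial Z_{ij}$.
\end{proposition}
\pf Define
$$\Pi(f,f',f'')(a,u)=f(a)f'(a+u)f''(a-u),\quad
R\eta(a,u)=\kappa\sum_b\w^{(a,b)}\eta(b,u).$$
With $t=t(x_0)$, a vector $\xi$ is tangent if and only if $R$ fixes
$$\Pi(\xi,t,t)+\Pi(t,\xi,t)+\Pi(t,t,\xi).$$
Both $\Pi$ and $R$ are tensor products over the $g$ coordinates.

In the $i$-th coordinate, insert $f_\nu$ in the slot $k\in\{0,1,2\}$ of $\Pi$ and
$f_0$ in the other two. For $\nu=0,2$ the result, whatever $k$ is, is the
function $\eta_\nu$ equal to $f_\nu(a)$ on $u=0$ and to zero elsewhere. For
$\nu=1$ it is $-\zeta_k$, where $\zeta_k$ is the characteristic function of
$\{u\ne0,\ a+ku=0\}$. We have
$$R\eta_0=\eta_0,\qquad R\eta_2\notin\C\eta_2,\qquad
R\zeta_k=\frac{\e_i}\delta\sum_l\w^{\e_ikl}\zeta_l.$$
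These three kinds of functions lie in complementary $R$-stable subspaces: the odd
functions supported on $u=0$, the even ones, and the functions supported on
$u\ne0$. Hence the tangent space is spanned by the $f_n$ which it contains.

If some $n_i=2$, then $f_n$ is not tangent, as $R\eta_2\notin\C\eta_2$. Otherwise
suppose that $n_i=1$ for exactly $d\ge1$ indices $i$. Omitting the factors
$\eta_0$, the condition becomes
$$\sum_k\zeta_k^{\otimes d}=\pm3\,\delta^{-d}
\sum_{\sum\e_il_i=0}\ \bigotimes_i\zeta_{l_i}.$$
The two sides have $3$ and $3^{d-1}$ terms. So $d=2$, and the two signs $\e_i$
are opposite. Thus the tangent space lies in the stated span, of dimension
$pq+1$. It contains the tangent space to the cone over $\tilde Y$, which has this
dimension. Finally, the group of sign changes $\{\pm1\}^g\subset\G$ acts on the
$Z_{ij}$ by distinct characters, and on the $\tau_{ij}$, relative to $t(x_0)$, by
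the same characters. \qed

\begin{proposition}\label{support}
If $x\in\D$ and the support of $t(x)$ is $\{\pm1\}^g$, then $x\in\G(1-\w)x_0$.
\end{proposition}
\pf Fix $i$. By (\ref{fermat}), $[X_0,X_{e_i},X_{-e_i}]$ is a nonconstant
rational map from $J_x$ to the Fermat cubic curve. It is therefore a homomorphism
up to translation. So $X_0/X_{e_i}$ vanishes on a translate of an abelian
subvariety of codimension one. Since the divisor of $X_0$ is reduced, $X_0$
vanishes on this translate and $X_{e_i}$ does not.

Its image under $\delta$ is a component $D_k$ of $D$ with $\dim J_k=1$, on which
$\phi_{e_i}$ does not vanish identically. Let $r_i$ be the root of $J_k$. Then
$(r_i,e_i)\ne0$, since otherwise $\phi_{e_i}$ would have the theta function of
$J_k$ as a factor. Moreover, no element of the support $\{\pm1\}^g$ is orthogonal
to $r_i$. Since a sum of two or more independent signs takes every value in
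$\F_3$, the class of $r_i$ in $F$ has only one nonzero coordinate. So we may
assume $r_i\equiv e_i\bmod\delta$.

The $r_i$ belong to distinct factors, so they are orthogonal. Their norms are
$\pm1$ and congruent to $\e_i$ modulo $3$, hence equal to $\e_i$. Thus
$e_i\mapsto r_i$ is an element of $\G(1-\w)$ which sends $x_0$ to $x$. \qed

By (\ref{equiv}) and Proposition \ref{boundary}, the cubes define a finite
$O(F)$-equivariant morphism
$$\Th:\hat\D/\G(1-\w)\to\Ps^{3^g-1},\qquad x\mapsto[t_a(x)^3]_{a\in F},$$
where $O(F)$ permutes the coordinates. Let $Y$ be its image.

\begin{proposition}\label{birational}
The morphism $\Th$ is birational onto $Y$.
\end{proposition}
\pf Two points of $\tilde Y$ have the same image in $Y$ if and only if they
differ by a diagonal matrix $c$ with $c^3=1$. There are finitely many such $c$.
If $c\tilde Y\ne\tilde Y$, then $\tilde Y\cap c^{-1}\tilde Y$ is a proper closed
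subset of $\tilde Y$. So it suffices to show that every $c$ with
$c\tilde Y=\tilde Y$ acts on $\tilde Y$ as an element of $\G(1-\w)$.

Such a $c$ preserves supports. By Proposition \ref{boundary}, it induces an
automorphism of $\D/\G(3)$. By Proposition \ref{support}, after multiplying $c$
by the matrix of an element of $\G(1-\w)$, we may assume that it fixes the class
of $x_0$. Lift it to an automorphism $f$ of $\D$ which fixes $Z=0$. By Cartan's
theorem on bounded circular domains, $f$ is linear.

The vectors $t(x_0)$ and $\tau_{ij}$ have disjoint supports, and $c$ preserves
their span by Proposition \ref{tangent}. So each of them is an eigenvector of
$c$. Hence $f(Z)=(c_{ij}Z_{ij})$ with $c_{ij}^3=1$. Since $f$ preserves the
operator norm, the matrix $(c_{ij})$ has the same norm $\sqrt{pq}$ as the matrix
with all entries $1$. This is also its Hilbert--Schmidt norm, so it has rank one.
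Thus $c_{ij}=c_i/c_j$ for cube roots of unity $c_1,\dots,c_g$, and $f$ is induced
by ${\rm diag}(c_1,\dots,c_g)\in\G(1-\w)$. \qed

\section{The inverse of the period map}
Let $m\ge2$, and let $\La$ be the configuration space of $3m$ ordered distinct
points on $\Ps^1$. Consider
$$C(\lambda):\ w^3=\prod_{i=1}^{3m}(z-\lambda_i),\qquad\rho(z,w)=(z,\w w).$$
The forms $z^ldz/w^2$ $(0\le l\le2m-2)$ and $z^ldz/w$ $(0\le l\le m-2)$ are a
basis of the holomorphic $1$-forms. So $H_1(C(\lambda),\Z)$, with $\w$ acting as
$\rho$ and with $E$ the principal polarization, is a lattice of signature
$(2m-1,m-1)$.

Let $P_i=(\lambda_i,0)$, and let $P_\infty$ be the polar divisor of $z$. The map
$k\mapsto\sum k_iP_i-\frac13(\sum k_i)P_\infty$ identifies
$$K=\Bigl\{k\in\F_3^{3m}\Bigm|\sum k_i=0\Bigr\}\Big/\F_3(1,\dots,1)$$
with the $\delta$-torsion of the Jacobian; see \cite[\S2]{MT2}. Fix a marking
$H_1(C(\lambda),\Z)\simeq L$ at one point of $\La$. Through $a\mapsto2a/\delta$,
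it identifies $F$ with $K$. Continuation of the marking preserves this
identification, and so defines the period map $\psi:\La\to\D/\G(1-\w)$.
Permuting the $k_i$ gives a homomorphism $S_{3m}\to O(F)$, for which $\psi$ is
equivariant.

For $k\in K$, put
$$y_k(\lambda)=\det\bigl(\w^{jk_i}\lambda_i^{\,l}\bigr),$$
with rows indexed by $1\le i\le3m$ and columns by $0\le j\le2$, $0\le l<m$. Call
$k$ {\itshape balanced} if it takes each value $m$ times. If $k$ is not balanced,
then $y_k=0$. Otherwise $y_k$ is, up to sign and a fixed nonzero constant, the
product $\Delta_k$ of the Vandermonde determinants of the three level sets of
$k$. Define $\iota:\La\to\Ps^{3^g-1}$ by $\iota(\lambda)=[y_k(\lambda)]$. For
$m=2$, its nonzero coordinates are, up to sign and repetition, the fifteen
products $(\lambda_i-\lambda_j)(\lambda_k-\lambda_l)(\lambda_r-\lambda_s)$ of
\cite{Mat}.

The map $\iota$ is an embedding. Indeed, choose four indices, fix $k$ on the
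others, and distribute the four as two pairs between two level sets. Multiplying
the two $y_k$ which belong to one pairing gives
$\pm(\lambda_i-\lambda_j)^2(\lambda_r-\lambda_s)^2$ times a factor independent of
the pairing. So we recover $\ell^2$ and $(1-\ell)^2$, and hence $\ell$, for every
cross ratio $\ell$.

We need the Thomae formula of \cite{Nak}, in the form given in \cite[\S2]{MT2}.

\begin{fact}\label{thomae}
Let $k$ be balanced. The sixth power of the theta constant whose characteristic
corresponds to the divisor class $(m-1)P_\infty+k$ is $c_k\Delta_k^2$ times a
nonvanishing factor independent of $k$. Here $c_k\ne0$ is independent of
$\lambda$.
\end{fact}

\begin{proposition}\label{period}
We have $\Th\circ\psi=\iota$.
\end{proposition}
\pf Since $\rho$ fixes no point of order two, there is only one theta divisor
invariant under $-1$ and $\rho$. As $(2m-2)P_\infty$ is canonical, $D$ is
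therefore the set of classes $e$ for which $(m-1)P_\infty+e$ is effective.

Take $k_i\in\{0,1,2\}$, and let $n_j$ be the number of $i$ with $k_i=j$. If $k$ is
not balanced, we can add a multiple of $(1,\dots,1)$ so that $n_2<n_0$. Then
$\frac13\sum k_i\le m-1$, so $(m-1)P_\infty+k$ is effective and $t_k=0$.

By Fact \ref{thomae} and the connectedness of $\La$, we now have
$\Th(\psi(\lambda))=[d_ky_k(\lambda)]$ with nonzero constants $d_k$ for balanced
$k$. Both $\Th\circ\psi$ and $\iota$ are $S_{3m}$-equivariant. Hence
$d_{\sigma k}=\nu(\sigma)d_k$ for a character $\nu$ of $S_{3m}$. A balanced $k$ is
fixed by a transposition, so $\nu$ is trivial. Since $S_{3m}$ is transitive on
the balanced elements, all $d_k$ are equal. \qed

Propositions \ref{relations}, \ref{immersion}, \ref{boundary}, \ref{tangent},
\ref{birational} and \ref{period} together give our main result.

\begin{theorem}\label{main}
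Let $p,q\ge1$.
\begin{enumerate}
\item[\rm(i)] The morphism $\tilde\Th=[t_a]$ is injective on $\hat\D/\G(3)$ and is
an embedding on $\D/\G(3)$. Its image is a generically reduced irreducible
component of the scheme defined by {\rm(\ref{cubic})}.
\item[\rm(ii)] The morphism $\Th=[t_a^3]:\hat\D/\G(1-\w)\to Y$ is
$O(F)$-equivariant and is the normalization of $Y$. In particular, the ratios of
the $t_a^3$ generate the function field of $\D/\G(1-\w)$.
\item[\rm(iii)] For $(p,q)=(2m-1,m-1)$ and the configuration space $\La$ of $3m$
points, the diagram {\rm(\ref{diagram})} is commutative and
$S_{3m}$-equivariant.
\end{enumerate}
\end{theorem}

Since $\G(1-\w)$ acts on the $t_a$ by diagonal matrices, (i) also shows that
$\D/\G(1-\w)$ is embedded by the invariant monomials of a suitable degree in the
$t_a$.

\section{Appendix}
We show that two natural strengthenings of Theorem \ref{main} are false.

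First, for $g\ge4$ the relations (\ref{cubic}) have solutions outside $\tilde Y$.
The set $\{\pm1\}^g$ contains no triple $a,a+u,a-u$ with $u\ne0$. So we obtain a
solution by multiplying the two coordinates $a=\pm(1,\dots,1)$ of $t(x_0)$ by
$\w$. By Propositions \ref{boundary} and \ref{support} and by (\ref{rules}), a
point of $\tilde Y$ with support $\{\pm1\}^g$ has the form $[\w^{Q(a)}t_a(x_0)]$
for a quadratic form $Q$. But the characteristic function of $\pm(1,\dots,1)$ on
$\{\pm1\}^g$ is not a polynomial of degree at most two, as its expansion contains
$a_1a_2a_3a_4$.

Second, $\Th$ need not be injective. We use the construction of the Coxeter--Todd
lattice from the hexacode, with some signs changed. See \cite{CS} for this
construction and for the next fact.

\begin{fact}\label{hexa}
The hexacode $\mathcal C\subset\F_4^6$ is self-dual for the Hermitian form and has
minimal weight $4$. Its $\F_4$-linear monomial automorphisms induce exactly the
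even permutations of the six coordinates.
\end{fact}

\begin{theorem}\label{sharp}
If $p+q\ge6$, then $\Th$ is not injective on $\D/\G(1-\w)$. In particular, $Y$ is
not normal.
\end{theorem}
\pf Reorder the signs so that $\e_1=\e_2=\e_3$ and $\e_4=\e_5$. Take orthogonal
vectors $n_1,\dots,n_g$, with norms $2\e_i$ for $i\le6$ and $\e_i$ for $i>6$.
Identify $\F_4$ with $\E/2\E$, and put
$$L=\Bigl\{\frac12\sum_{i\le6}c_in_i\Bigm|c\in\E^6,\ c\bmod2\in\mathcal C\Bigr\}
\perp\bigoplus_{i>6}\E n_i.$$
As $\mathcal C$ is self-dual, $L$ is unimodular. By Fact \ref{lattice}, we may use
it in place of the standard lattice. Let $x$ be the span of the negative $n_i$,
and let $\G_x$ be its stabilizer, a finite group. The $n_i$ give an orthogonal
basis of $F$. Put $y(a)=t_a(x)^3$.

We claim that $y$ is fixed by the transposition $(12)\in O(F)$. For $i\le6$, the
restriction of $E$ to $\E n_i$ is twice a unimodular form, and $\chi=1$ there. So
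$\phi$ is a second order theta function in the $i$-th variable, and hence even in
it. Thus $y(a)$ depends on $a_1,a_2,a_3$ only through
$(a_1^2,a_2^2,a_3^2)\in\{0,1\}^3$. By Fact \ref{hexa}, the permutations $(123)$
and $(12)(45)$ of $F$ are induced by elements of $\G_x$. By (\ref{equiv}), they
multiply $y$ by scalars. The second conjugates the first to its inverse, so
$(123)$ fixes $y$. A cyclically invariant function on $\{0,1\}^3$ is symmetric,
and the claim follows.

Lift $(12)$ to $\g\in\G$. Then $\Th(\g x)=\Th(x)$. Suppose that $\Th$ is
injective. Then we can choose $\g\in\G_x$. Let $\Sigma\subset\G_x$ be the group
generated by the sign changes $s_i$ of the $n_i$, and put
$N=\G_x\cap\G(1-\w)$. By Fact \ref{lattice}, $N$ is a $3$-group. So $\Sigma$ is a
Sylow $2$-subgroup of $N\Sigma$, and $\g$ normalizes $N\Sigma$. After multiplying
$\g$ by an element of $N$, we may assume that it normalizes $\Sigma$.

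As $\Sigma$ injects into $O(F)$, conjugation by $\g$ exchanges $s_1$ and $s_2$ and
fixes the other $s_i$. So $\g$ is a monomial matrix with underlying permutation
$(12)$. Its nonzero entries are units, since $L\cap\C n_i=\E n_i$. It therefore
induces an automorphism of $\mathcal C$ with an odd permutation, contrary to Fact
\ref{hexa}. \qed

On the other hand, $\Th$ is injective on $\B^n/\G(1-\w)$ for $n=3$ by \cite{Mat},
and for $n=4$ by \cite{MT1} (see also \cite{AF}). Injectivity passes from $n+1$ to
$n$: add a summand $\E r$ of norm $1$, and note that an element of $\G(1-\w)$
cannot send the root $r$ to an orthogonal root. Hence $\Th$ is injective on
$\B^n/\G(1-\w)$ if and only if $n\le4$.

\end{document}
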